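# Second law at arbitrary driving speed for interacting quantum systems strongly coupled to several baths

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the nonadiabatic entropy production of an interacting fermionic system coupled to wide-band leads with different temperatures and chemical potentials. The interaction, the coupling, the bias and the driving speed are all arbitrary. We prove that the relative entropy between the driven state and the instantaneous steady state is finite once the distant outgoing fields are discarded. This yields an exact entropy production rate that is finite and nonnegative at every instant, together with a Hatano–Sasa inequality. For slow driving, the rate converges to a finite version of the Kubo correlation function that Dou, Bätge, Levy and Thoss obtained formally at second order in the speed. We then let the rate at which the outgoing fields are discarded go to zero. In equilibrium the Kubo coefficient tends to the friction divided by the temperature, whereas it diverges whenever the driven parameter changes the outgoing steady state. The results apply to the Anderson impurity model at any Coulomb repulsion.

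## I. Introduction

A system driven between nonequilibrium steady states produces entropy both by sustaining currents and by lagging behind the instantaneous steady state. The second, nonadiabatic part is well understood for Markovian dynamics. Its rate is nonnegative at any speed [1–3], and for slow driving it defines a metric on the control parameters, both classically [4] and for Lindblad equations [5].

Less is known at strong coupling. The total entropy production is nonnegative when integrated from a product state [6], but its rate can be negative [7]. Recent work treats Markovian embeddings [8] and the division of the total among subsystems [9]. Scattering theory describes slow driving of noninteracting electrons [10,11]. Steady states and adiabatic theorems have been established rigorously for weak coupling [12], and steady states for weak interaction [13].

The work closest to ours is that of Dou, Bätge, Levy and Thoss [14], which extends an equilibrium theory [15] to biased interacting systems. They expand the full density matrix about the steady state $\pi$ and find the rate $\int_0^\infty\langle F(t)F\rangle_K\,dt$, where $F$ is the rate of change of $\ln\pi$ and $\langle\cdot\rangle_K$ is the Kubo transformed correlation function. This result is limited to second order in the speed. It relies on a Markov approximation and on "super baths" that are not specified. It also leaves open whether the integral is finite for infinite leads.

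Here we remove these restrictions for interacting electrons with wide-band leads. The super baths are given a definite action: they discard the outgoing fields at a rate $\eta$, which has no effect on the dynamics of the dot. Positivity then follows from monotonicity of the relative entropy on shrinking algebras, an idea familiar from horizon thermodynamics [16]. The main task is to prove that this relative entropy is finite and has a second-order expansion, although the interacting steady state is unknown and the leads are infinite. For this we use Frenkel's integral formula [17].

Section II constructs the steady state and its adiabatic response. Section III derives the second law and its slow-driving limit. Section IV treats equilibrium leads and the biased Anderson model, and Sec. V concludes. Two auxiliary estimates are proved in the appendices. We set $\hbar=k_B=1$.

## II. Adiabatic thermodynamics

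### A. Model

The dot has $n$ spin orbitals, and its Hamiltonian $H_t$ is any Hermitian, number-conserving function of them. We assume that $\|H_t\|\le E$ and that $H_t$ is Lipschitz in $t$ with constant at most $v$. Neither $E$ nor $v$ needs to be small.

Lead channel $j$ has inverse temperature $0<\beta_j<\infty$ and chemical potential $\mu_j$. The coupling matrix $L$ is constant, and $\Gamma=L^\dagger L\ge\Gamma_0>0$. Positive constants $C,\kappa$ depend only on these data, and $C$ may change from line to line.

We use the input–output form of the wide-band limit [18]. The incoming fields obey $\{b_i(s),b_j^\dagger(s')\}=\delta_{ij}\delta(s-s')$. They are in the Gaussian state $\omega$ given by the Fermi functions $f_j$, and $\theta_t$ shifts their argument by $t$. In the interaction picture with respect to $H_t$, the dot operators are

$$d(t)=-\int_{-\infty}^t e^{-\Gamma(t-s)/2}L^\dagger b(s)\,ds, \tag{1}$$

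and the outgoing fields are $b(t)+Ld(t)$. The $d(t)$ are canonical fermions, and $\|d(t)-d(s)\|\le C|t-s|^{1/2}$.

We need three families of operator algebras:

- $\mathcal D_t$ is generated by $d(t)$.
- $\mathcal B(s,t)$ is generated by the incoming fields on $(s,t)$.
- $\mathcal A(t)$ is generated by $\mathcal D_t$ and $\mathcal B(t,\infty)$.

At time zero, $\mathcal A(-\ell)$ thus contains the dot, all incoming fields, and the outgoing fields emitted during the last time span $\ell$.

Regard $H_t$ as an element of $\mathcal D_0$, and let $U(t,s)$ be the propagator generated by $\theta_tH_t$. It is even and belongs to both $\mathcal A(s)$ and $\mathcal B(-\infty,t)$, so it commutes with $\mathcal B(t,\infty)$. The Heisenberg evolution $\Phi_s(X)=U(s,0)^\dagger\theta_s(X)U(s,0)$ therefore satisfies

$$\Phi_s\,\mathcal A(-\ell)=\mathcal A(s-\ell)\quad(0\le s\le\ell),\qquad \Phi_s\,\mathcal A(0)\subset\mathcal A(0). \tag{2}$$

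### B. Steady state

Let $m_I(t)$ be the $4^n$ Hermitian unitary monomials in the Majorana operators of $\mathcal D_t$, with $m_\emptyset=1$. Each $X\in\mathcal A(t)$ has a unique expansion $X=\sum_Im_I(t)B_I$ with $B_I\in\mathcal B(t,\infty)$ and $\|B_I\|\le\|X\|$. In particular,

$$U(t,s)^\dagger m_I(t)U(t,s)=\sum_Jm_J(s)Z_{JI}(t,s),\qquad Z_{JI}(t,s)\in\mathcal B(s,t). \tag{3}$$

Each $Z_{JI}$ has definite parity, and $Z_{JI}^\dagger=\pm Z_{JI}$. The terms with $J\neq\emptyset$ carry the memory of the dot. Appendix A shows that

$$\omega(Z_{JI}^\dagger Z_{JI})\le Ce^{-2\kappa(t-s)}\qquad(J\ne\emptyset) \tag{4}$$

for every measurable protocol with $\|H_t\|\le E$.

Call a state *admissible at time $s$* if it agrees with $\omega$ on $\mathcal B(s,\infty)$. Such a state evolves into one that is admissible at each later time.

Take $X\in\mathcal A(-\ell)$ and $s\le-\ell$. Expand $U(0,-\ell)^\dagger XU(0,-\ell)\in\mathcal A(-\ell)$ in the $m_I(-\ell)$ and apply Eq. (3). The terms with $J=\emptyset$ have the same mean in any two admissible states $\varphi,\varphi'$. The others are bounded by Eq. (4) and the Schwarz inequality, so

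$$\big|(\varphi-\varphi')\big(U(0,s)^\dagger XU(0,s)\big)\big|\le C\|X\|e^{-\kappa(|s|-\ell)}. \tag{5}$$

Every history $H=(H_u)_{u\le0}$ therefore defines a state

$$\rho[H](X)=\lim_{s\to-\infty}\omega\big(U(0,s)^\dagger XU(0,s)\big). \tag{6}$$

The limit holds on each $\mathcal A(-\ell)$ in the norm of functionals, which we call the trace norm.

The driven state $\rho_t$ belongs to the history $u\mapsto H_{t+u}$. The instantaneous steady state $\pi_t$ belongs to the constant history $H_t$. By Eq. (5), it is the only admissible state invariant under the frozen dynamics.

### C. Adiabatic limit

Let $V\in\mathcal D_u$ be even and Hermitian, with $u\le0$, and let $\varphi$ be admissible at time $u$. For Hermitian $X\in\mathcal A(-\ell)$ put $\hat X=U(0,u)^\dagger XU(0,u)$. Then

$$|\varphi([V,\hat X])|\le C\|V\|\,e^{-\kappa(|u|-\ell)_+}\,\varphi(\hat X^2)^{1/2}. \tag{7}$$

For $|u|\le\ell$ this is the Schwarz inequality. Otherwise, set $\hat m_I=U(-\ell,u)^\dagger m_I(-\ell)U(-\ell,u)$. The average $4^{-n}\sum_I\hat m_IV\hat m_I$ commutes with all $\hat m_I$ and with $\mathcal B(-\ell,\infty)$, and hence with $\hat X$. We may therefore replace $V$ in the commutator by the Hermitian operator

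$$\tilde V=4^{-n}\sum_I\hat m_I[\hat m_I,V]=4^{-n}\sum_I\sum_{J\ne\emptyset}\hat m_I[m_J(u),V]\,Z_{JI}(-\ell,u).$$

Equation (4) bounds $\varphi(\tilde V^2)$, and the Schwarz inequality gives Eq. (7).

Now interpolate between two histories by $H+\lambda\Delta$, $0\le\lambda\le1$. Duhamel's formula gives

$$\frac{d}{d\lambda}\rho[H+\lambda\Delta](X)=\int_{-\infty}^0\varphi_u\big(i[\theta_u\Delta_u,\hat X]\big)\,du, \tag{8}$$

where $\varphi_u$ is the state at time $u$. Equation (7) justifies sending the initial time to $-\infty$. For a *test*, meaning an operator $0\le P\le1$ in $\mathcal A(-\ell)$, we have $P^2\le P$. Integration over $\lambda$ then yields

$$\Big|\sqrt{\rho[H+\Delta](P)}-\sqrt{\rho[H](P)}\Big|\le C\int_{-\infty}^0\|\Delta_u\|\,e^{-\kappa(|u|-\ell)_+}du. \tag{9}$$

A bound of the same form holds for the trace distance.

For a frozen Hamiltonian, write $\mathcal T_t\delta=\delta\circ\Phi_t$ for the evolution of a functional $\delta$. Given a direction of driving $V$, define

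$$k(X)=\pi(i[V,X]),\qquad \pi'=\int_0^\infty\mathcal T_tk\,dt,\qquad y=\int_0^\infty\mathcal T_t\pi'\,dt=\int_0^\infty t\,\mathcal T_tk\,dt. \tag{10}$$

When $\Delta\to0$ locally uniformly, the states and propagators in Eq. (8) converge in norm at each $u$, and Eq. (7) provides an integrable bound. A constant $\Delta$ shows that $\pi'$ is the derivative of $\pi$ in the direction $V$.

For a slow protocol $H_t=h(\varepsilon t)$, with $h$ Lipschitz and $V=h'(s)$, we have $\Delta_u/\varepsilon\to uV$. Hence

$$\rho_{s/\varepsilon}=\pi-\varepsilon y+o(\varepsilon) \tag{11}$$

in trace norm on each $\mathcal A(-\ell)$. This is the first-order density matrix of Ref. [14], obtained without a Markov approximation. The friction coefficient is $\gamma=-y(V)$.

## III. Nonadiabatic thermodynamics

### A. Relative entropy between two histories

Let $S_\ell(\rho\|\sigma)$ be the relative entropy of the restrictions to $\mathcal A(-\ell)$. Frenkel's formula, in the form of Hirche and Tomamichel [17], reads

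$$S_\ell(\rho\|\sigma)=\int_1^\infty\Big[\frac{\mathcal E_z(\rho\|\sigma)}{z}+\frac{\mathcal E_z(\sigma\|\rho)}{z^2}\Big]dz,\qquad \mathcal E_z(\rho\|\sigma)=\sup_P\,[\rho(P)-z\sigma(P)], \tag{12}$$

where $P$ runs over tests. It extends from matrices to $\mathcal A(-\ell)$ by monotone convergence along subalgebras of finitely many modes; see also Ref. [19].

Trace-norm estimates cannot bound the tail of this integral. We need to know that a test that is very unlikely in $\sigma$ is also unlikely in $\rho$.

Call two Lipschitz histories $H,H'$ *$\varepsilon$-close* if $\Delta=H'-H$ has $\|\Delta_0\|\le\varepsilon$ and Lipschitz constant at most $\varepsilon$. Here $\varepsilon$ need not be small. For $\rho=\rho[H']$ and $\sigma=\rho[H]$, we show that

$$\sqrt{\rho(P)}\le(1+ae^{\Lambda})\sqrt{\sigma(P)}+a\Lambda^{-3/5},\qquad a=C\varepsilon(1+\ell)^3, \tag{13}$$

for every test and every $\Lambda\ge1$. The derivation has three steps. Throughout, $T=\ell+1+(2/\kappa)\ln\Lambda$.

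*Removing the distant past.* Let $\tilde\rho$ belong to the history that equals $H$ before $-T$ and $H'$ afterwards. By Eq. (9),

$$\big|\sqrt{\rho(P)}-\sqrt{\tilde\rho(P)}\big|\le C\varepsilon T\Lambda^{-2}. \tag{14}$$

*Localizing the remaining difference.* Let $U,U'$ be the propagators of $H,H'$, and put $G=U(0,-T)^\dagger U'(0,-T)$. Then $\|G-1\|\le2\varepsilon T^2$. For an initial time $s<-2T$, define

$$P_s=U(0,s)^\dagger PU(0,s),\qquad G_s=U(-T,s)^\dagger G\,U(-T,s),\qquad Y=G_{-2T}-1.$$

Then $\sigma(P)=\lim\omega(P_s)$ and $\tilde\rho(P)=\lim\omega(G_s^\dagger P_sG_s)$.

Expanding $G-1=\sum_Im_I(-T)B_I$ gives

$$Y=\sum_{I,J}m_J(-2T)Z_{JI}(-T,-2T)B_I.$$

The operator $G_s-1$ is the same sum with $m_J(-2T)$ conjugated by $U(-2T,s)$. The terms with $J=\emptyset$ cancel in the difference, and $Z_{JI}$ commutes with $B_I$ up to a sign. If $\Omega$ is the vector representing $\omega$, Eq. (4) gives, uniformly in $s$,

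$$\|(G_s-1-Y)\Omega\|\le C\varepsilon T^2\Lambda^{-2}. \tag{15}$$

*Smoothing.* Let $\alpha_u$ be the modular group of $\omega$. It shifts channel $j$ by $\beta_ju$ and multiplies it by $e^{i\beta_j\mu_ju}$. Appendix B shows that

$$\|\alpha_uY-Y\|\le C\varepsilon T^3|u|^{2/3}. \tag{16}$$

Take the normalized Jackson kernel $w(u)\propto[\sin(u/4)/u]^4$, and put $Y_\Lambda=\int\Lambda w(\Lambda u)\,\alpha_uY\,du$. Equation (16) and analytic continuation of the kernel give, respectively,

$$\|Y-Y_\Lambda\|\le C\varepsilon T^3\Lambda^{-2/3},\qquad \|\alpha_{\pm i/2}Y_\Lambda\|\le Ce^{\Lambda/2}\|Y\|.$$

The Kubo–Martin–Schwinger (KMS) condition [20] implies $\omega(Y_\Lambda^\dagger P_sY_\Lambda)\le\max_\pm\|\alpha_{\pm i/2}Y_\Lambda\|^2\,\omega(P_s)$. Apply the triangle inequality to $\|P_s^{1/2}G_s\Omega\|$ and let $s\to-\infty$:

$$\sqrt{\tilde\rho(P)}\le\big(1+C\varepsilon T^2e^{\Lambda/2}\big)\sqrt{\sigma(P)}+C\varepsilon T^3\Lambda^{-2/3}.$$

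Since $T\le C(1+\ell)(1+\ln\Lambda)$, this and Eq. (14) prove Eq. (13).

We now insert Eq. (13) into Eq. (12), writing $z=(1+ax)^2$. For $x\ge2e$, choose $e^\Lambda=x/2$ and use

$$\sup_{r\ge0}\,[(pr+q)^2-zr^2]=\frac{q^2z}{z-p^2},\qquad p=1+\frac{ax}{2},\quad q=a\Lambda^{-3/5},$$

together with $z-p^2\ge ax(1+ax)/2$. For $x<2e$, the choice $\Lambda=1$ gives $\mathcal E_z\le\mathcal E_1\le8a$. In both cases,

$$\mathcal E_{(1+ax)^2}(\rho\|\sigma)\le a(1+ax)D(x),\qquad D(x)=\frac{C}{(1+x)[\ln(2+x)]^{6/5}}. \tag{17}$$

The same bound holds with $\rho$ and $\sigma$ exchanged. Because $D$ is integrable,

$$S_\ell(\rho\|\sigma)\le4a^2\int_0^\infty D(x)\,dx\le C\varepsilon^2(1+\ell)^6. \tag{18}$$

Equation (17) controls the tail of Eq. (12) uniformly. Hence $S_\ell$ is also uniformly continuous in trace norm on pairs of $\varepsilon$-close histories.

### B. Second-order expansion

Consider pairs of $O(\varepsilon)$-close histories for which $\sigma\to\pi$ and $(\rho-\sigma)/\varepsilon\to\delta$ in trace norm as $\varepsilon\to0$. If $(z-1)/\varepsilon\to g$, then

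$$\frac{\mathcal E_z(\rho\|\sigma)}{\varepsilon}\to p_\delta(g):=\sup_P\,[\delta(P)-g\pi(P)],$$

and $\mathcal E_z(\sigma\|\rho)/\varepsilon\to p_{-\delta}(g)$. Equation (17) permits dominated convergence, so

$$\frac{S_\ell(\rho\|\sigma)}{\varepsilon^2}\to\frac12\|\delta\|_\ell^2,\qquad \|\delta\|_\ell^2:=2\int_0^\infty[p_\delta(g)+p_{-\delta}(g)]\,dg. \tag{19}$$

It also shows that $p_{\pm\delta}\le C_\ell D$, with a constant depending on $\ell$.

This norm is the Kubo–Mori norm, written in layer-cake form (compare Ref. [21]). Indeed, for matrices with $\pi>0$, expanding both sides of Eq. (12) at $\rho=\pi+\varepsilon\delta$, $\sigma=\pi$ gives

$$\|\delta\|^2=\mathrm{Tr}\,\delta\,\mathcal J^{-1}(\delta),\qquad \mathcal J(X)=\int_0^1\pi^{1-\lambda}X\pi^\lambda\,d\lambda. \tag{20}$$

On $\mathcal A(-\ell)$, Eq. (19) is the increasing limit of these quadratic forms. If a restriction of $\pi$ is singular, one adds a multiple of the trace and lets it decrease to zero. The norm therefore comes from an inner product $\langle\cdot,\cdot\rangle_\ell$, and it is lower semicontinuous in trace norm.

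The Kubo variance never exceeds the ordinary variance. For $\delta(1)=0$ and Hermitian $A\in\mathcal A(-\ell)$, this gives the Cramér–Rao bound

$$\delta(A)^2\le\|\delta\|_\ell^2\,\mathrm{Var}_\pi A. \tag{21}$$

### C. Entropy production and the second law

We let the super baths discard all outgoing fields at the times of a Poisson process of rate $\eta>0$. Those fields never return, so the dot and the currents at its contacts are unaffected. The time since the last event is exponentially distributed, and the mean retained relative entropy is

$$\mathcal S(\rho\|\sigma)=\eta\int_0^\infty e^{-\eta\ell}S_\ell(\rho\|\sigma)\,d\ell. \tag{22}$$

The histories of $\rho_t$ and $\pi_t$ are $v$-close, so $\mathcal S(\rho_t\|\pi_t)$ is finite by Eq. (18). Following Spohn [1], define the nonadiabatic entropy production rate by

$$\dot\Sigma(t)=-\frac{d}{ds}\,\mathcal S(\mathcal T_s\rho_t\|\pi_t)\Big|_{s=0^+}. \tag{23}$$

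For density matrices, this definition gives $\dot S+\mathrm{Tr}\,\dot\rho\ln\pi$, where $S$ is the von Neumann entropy. That is the combination $\dot S-\dot Q/\bar T$ considered in Ref. [14].

To evaluate Eq. (23), let $\Phi_s$ be either the frozen or the actual evolution after time $t$. Write $\rho^s=\rho_t\circ\Phi_s$ and $\pi^s=\pi_t\circ\Phi_s$. Equation (2) gives $S_\ell(\rho^s\|\pi^s)=S_{\ell-s}(\rho_t\|\pi_t)$ for $\ell\ge s$. Therefore

$$\mathcal S(\rho^s\|\pi^s)=e^{-\eta s}\mathcal S(\rho_t\|\pi_t)+\eta\int_0^se^{-\eta\ell}S_\ell(\rho^s\|\pi^s)\,d\ell. \tag{24}$$

By monotonicity, the relative entropy in the last integral lies between $S_0(\rho^s\|\pi^s)$ and $S_0(\rho_t\|\pi_t)$. The histories of $\rho^s$ and $\pi^s$ are again $v$-close, and they differ from those of $\rho_t$ and $\pi_t$ by at most $vs$. By Eq. (9) and the continuity shown in Sec. III A, the two bounds merge as $s\to0$, uniformly in $t$. The derivative thus exists and equals

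$$\boxed{\;\dot\Sigma(t)=\eta\big[\mathcal S(\rho_t\|\pi_t)-S_0(\rho_t\|\pi_t)\big],\qquad 0\le\dot\Sigma(t)\le Cv^2\eta\,(1+\eta^{-6}).\;} \tag{25}$$

The lower bound follows from $S_\ell\ge S_0$, and the upper bound from Eq. (18). The same continuity argument shows that $\dot\Sigma$ is continuous in $t$.

There is also an integrated form. Partition $[0,\tau]$ at times $t_k$, and let $\pi_k^+$ be the result of evolving $\pi_{t_k}$ to time $t_{k+1}$. The excess work is the accumulated cost of updating the reference state,

$$\mathcal W=\lim\sum_k\big[\mathcal S(\rho_{t_{k+1}}\|\pi_{t_{k+1}})-\mathcal S(\rho_{t_{k+1}}\|\pi_k^+)\big].$$

For density matrices this is the Hatano–Sasa functional $-\int\mathrm{Tr}\,\rho_t\,\partial_t\ln\pi_t\,dt$. Equation (24) holds for the actual evolution, with an error uniform in $t$ when expanded to first order. The limit of fine partitions therefore exists, and

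$$\mathcal W-\big[\mathcal S(\rho_t\|\pi_t)\big]_0^\tau=\int_0^\tau\dot\Sigma(t)\,dt\ge0. \tag{26}$$

In particular, $\mathcal W\ge0$ for every process that starts in a steady state.

### D. Slow driving and the Kubo correlation function

Let $H_t=h(\varepsilon t)$ as in Sec. II C. Equations (11) and (19) give the limit of $S_\ell/\varepsilon^2$, and Eq. (18) allows integration over $\ell$. Wherever $h$ is differentiable,

$$\lim_{\varepsilon\to0}\frac{\dot\Sigma(s/\varepsilon)}{\varepsilon^2}=g_\eta:=\frac\eta2\Big[\eta\int_0^\infty e^{-\eta\ell}\|y\|_\ell^2\,d\ell-\|y\|_0^2\Big]. \tag{27}$$

To write $g_\eta$ as a correlation function, we need the decay of $\mathcal T_t\pi'$ in the Kubo norm. Applying Sec. III B to constant histories gives $p_{\pm\pi'}\le C_\ell D$. The same bound holds for $\mathcal T_t\pi'$, because $\Phi_t$ maps tests to tests and preserves $\pi$.

Equation (7) also gives $|\mathcal T_t\pi'(P)|\le a_t\sqrt{\pi(P)}$ with $a_t=C_\ell e^{-\kappa t}$. Hence

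$$p_{\pm\mathcal T_t\pi'}(g)\le\min\{a_t,\;a_t^2/4g,\;C_\ell D(g)\}.$$

Splitting the integral in Eq. (19) at $g=1$ and $g=e^{1/a_t}$ yields

$$\|\mathcal T_t\pi'\|_\ell^2\le C_\ell\,e^{-\kappa t/5}. \tag{28}$$

The curve $\mathcal T_t\pi'$ is continuous in trace norm. It is then continuous in the Kubo norm, by dominated convergence and $p_{\delta-\delta'}(g)\le p_\delta(g/2)+p_{-\delta'}(g/2)$. Thus the integral $y=\int_0^\infty\mathcal T_t\pi'dt$ converges in that norm, and $d\mathcal T_ty/dt=-\mathcal T_t\pi'$.

By Eq. (2), $\langle\mathcal T_t\delta,\mathcal T_t\delta'\rangle_\ell=\langle\delta,\delta'\rangle_{\ell-t}$ for $t\le\ell$. Differentiating $\|\mathcal T_ty\|_\ell^2=\|y\|_{\ell-t}^2$ shows that $\|y\|_\ell^2$ is continuously differentiable in $\ell$, with

$$K(\ell):=\int_0^\infty\langle\pi',\mathcal T_t\pi'\rangle_\ell\,dt=\frac12\frac{d}{d\ell}\|y\|_\ell^2\ge0. \tag{29}$$

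Integration by parts in Eq. (27) gives

$$\boxed{\;\dot\Sigma=\varepsilon^2g_\eta+o(\varepsilon^2),\qquad g_\eta=\eta\int_0^\infty e^{-\eta\ell}K(\ell)\,d\ell<\infty.\;} \tag{30}$$

The main results of this paper are the exact second law, Eqs. (25) and (26), and its slow-driving limit, Eq. (30).

For matrices, $\pi'=\mathcal J(F)$ with $F=(\ln\pi)'$, so that $\langle\pi',\mathcal T_t\pi'\rangle=\mathrm{Tr}[\mathcal J(F)F(t)]=\langle F(t)F\rangle_K$. Thus $K(\ell)$ is the coefficient of Ref. [14], evaluated on the dot, the incoming fields and an outgoing segment of length $\ell$.

Since $g_\eta$ is a nonnegative quadratic form in $h'(s)$, it defines a thermodynamic length. For a path $h(s)$, $0\le s\le1$, traversed in a time $\tau$, dominated convergence and the Schwarz inequality give

$$\lim_{\tau\to\infty}\tau\int_0^\tau\dot\Sigma\,dt=\int_0^1g_\eta\,ds\ge\Big(\int_0^1\sqrt{g_\eta}\,ds\Big)^2. \tag{31}$$

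This extends the Markovian geometry of Refs. [4,5] to strong coupling.

## IV. Application to model systems

The Anderson impurity model has $H_t=E_d(t)(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow$ and total width $\Gamma=\Gamma_L+\Gamma_R$. It satisfies our assumptions for every repulsion $U$, and the case $U=0$ consists of two copies of the resonant level model. With $V=n_\uparrow+n_\downarrow$, Eq. (11) proves that the ratio used in Ref. [14] to estimate the friction numerically converges as the driving slows down.

We now examine weakly coupled super baths, $\eta\to0$. The arguments apply to any dot covered by Sec. II A.

### A. Leads in equilibrium

Let all channels have the same $\beta$ and $\mu$. We use three standard facts about bounded perturbations of KMS states [20]:

- The perturbed dynamics has a KMS state that is normal with respect to $\omega$.
- A further perturbation $xA$ changes this state by $-x\beta\langle A;\cdot\,\rangle+O(x^2)$ in trace norm, where $\langle\cdot\,;\cdot\rangle$ is the connected Kubo correlation.
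- The resulting relative entropy on the full algebra is $x^2\beta^2\langle A;A\rangle/2+o(x^2)$.

The KMS state is invariant, $\Phi_t$ acts on $\mathcal B(0,\infty)$ as the shift, and $\omega$ is mixing under the shift. The KMS state is therefore admissible and equals $\pi$.

Put $V(t)=\Phi_tV$ and $c(t)=\beta\langle V;V(t)\rangle$. This function is even and equals $-\mathcal T_t\pi'(V)$ for $t\ge0$. Hence it decays exponentially, and $\gamma=\int_0^\infty c\,dt$. For $A=\int_0^\ell V(-t)\,dt\in\mathcal A(-\ell)$,

$$y(A)=-2\gamma\ell+O(1),\qquad \beta\langle A;A\rangle=2\gamma\ell+O(1),\qquad \beta\,\mathrm{Var}_\pi A=2\gamma\ell+o(\ell). \tag{32}$$

The first two quantities are double integrals of $c$. For the third, the Kubo spectral measure of $V$ is the ordinary one multiplied by $(1-e^{-\beta\nu})/\beta\nu$. Both therefore have continuous densities that agree at frequency $\nu=0$, and Fejér's theorem applies.

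Equations (21) and (32) give $\|y\|_\ell^2\ge2\beta\gamma\ell+o(\ell)$. For the reverse bound, write $y=-\beta\langle A;\cdot\,\rangle+\mathcal T_\ell y$. The second term has norm $\|y\|_0$. The first has squared norm at most $\beta^2\langle A;A\rangle$, by monotonicity of the relative entropy and Fatou's lemma in Eq. (12). Thus $\|y\|_\ell^2=2\beta\gamma\ell+o(\ell)$, and Eq. (27) gives

$$\lim_{\eta\to0}g_\eta=\beta\gamma. \tag{33}$$

The entropy production becomes the frictional power divided by the temperature, in agreement with Ref. [15].

### B. The biased Anderson impurity model

Suppose that some bounded observable $M$ of the outgoing fields on an interval $(-\ell_0,0)$ responds to the parameter, so that $\pi'(M)\ne0$. Outgoing fields propagate freely for every dot Hamiltonian, which means $\Phi_t(\theta_{-r}M)=\theta_{t-r}M$ for $0\le t\le r$. Stationarity then gives $\pi'(\theta_{-r}M)=\pi'(M)$, and Eq. (10) gives

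$$y(\theta_{-r}M)=r\,\pi'(M)+y(M).$$

For $A=\int_0^{\ell-\ell_0}\theta_{-r}M\,dr$, we obtain $y(A)=\pi'(M)\ell^2/2+O(\ell)$ and $\mathrm{Var}_\pi A\le\ell^2\|M\|^2$. Equations (21) and (27) now imply

$$\liminf_{\eta\to0}\,\eta\,g_\eta\ge\frac{\pi'(M)^2}{4\|M\|^2}>0. \tag{34}$$

In particular, $K(\ell)$ is unbounded as $\ell\to\infty$.

If no such $M$ existed anywhere on an interval of level positions, the outgoing state, and with it the current, would be constant on that interval. The divergence therefore occurs in every interval on which the current depends on $E_d$, whatever the value of $U$.

At $U=0$, the outgoing distribution in the left lead at energy $\epsilon$ is

$$f_L+\frac{\Gamma_L\Gamma_R}{(\epsilon-E_d)^2+\Gamma^2/4}\,(f_R-f_L).$$

If $f_L\ne f_R$ and $\Gamma_L\Gamma_R>0$, the occupation of a suitable wave packet serves as $M$ at every $E_d$.

The reason for the divergence is that a biased dot writes a record of the protocol into the outgoing fields. The instantaneous steady state disagrees with that record along the whole lead. The Kubo integral for the entire system then has no finite limit, so the super baths must enter the definition of the entropy production.

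## V. Conclusions

For an interacting dot between wide-band leads, we have constructed a nonadiabatic entropy production rate that is finite and nonnegative at any coupling, bias and driving speed. Its leading term at slow driving is a convergent Kubo integral. As the super baths are removed, that integral reproduces the frictional dissipation in equilibrium, and it diverges when the driving changes the outgoing steady state.

The proof requires fermionic leads at positive temperature, fixed couplings with $\Gamma>0$, and a protocol of bounded speed. It does not cover the bosonic baths included in the formal treatment of Ref. [14], and it gives no useful numerical value for $\kappa$. As in that work, the excess heat is defined through the steady state, and we have not identified it with a calorimetric heat under bias.

## Appendix A: Loss of memory

We prove the auxiliary bound (4). The coefficients $Z_{JI}$ play the same role as in the scattering theory of quantum Markov chains and in forgetful channels [22]. All estimates are uniform over measurable protocols with $\|H_t\|\le E$.

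Put $N=4^n$ and

$$q(t,s)=N\sum_{I,J\ne\emptyset}Z_{JI}^\dagger Z_{JI}.$$

This is an even element of $\mathcal B(s,t)$. Unitarity of Eq. (3) gives $\sum_JZ_{JI}^\dagger Z_{JI}=1$, so $0\le q\le N^2$.

For $r<s<t$ and $K\ne\emptyset$, composition gives $Z_{KI}(t,r)=\sum_{J\ne\emptyset}Z_{KJ}(s,r)Z_{JI}(t,s)$. We use $|\sum_Jx_J|^2\le N\sum_J|x_J|^2$, and the fact that an even operator commutes with operators on a disjoint interval. This yields

$$q(t,r)\le q(t,s)\,q(s,r). \tag{A1}$$

We also use a discretization. On each step $[t_k,t_k+\delta]$, replace $\theta_tH_t$ by $\theta_{t_k}H_t$. This changes $U(T,0)$ by at most $CT\sqrt\delta$. Hence $q(T,0)$ is approximated in norm by an even operator involving finitely many modes on $(0,T)$. These modes, $d(t_k+\delta)-e^{-\Gamma\delta/2}d(t_k)$, do not depend on the protocol.

### 1. Empty leads

Let $|0\rangle$ be the state without electrons, and subtract a scalar so that $H_t|0\rangle=0$. Let $\hat n_t$ be the number operator of $\mathcal D_t$.

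If a vector $\psi$ has no particles in $\mathcal B(s,\infty)$, then $d(s+\delta)\psi=e^{-\Gamma\delta/2}d(s)\psi$. Number-conserving unitaries in $\mathcal D_s$ preserve this hypothesis and the mean of $\hat n_s$. For unit vectors, the discretization therefore shows that $U(t,s)\psi$ has $\langle\hat n_t\rangle\le ne^{-\Gamma_0(t-s)}$.

Similarly, if $\psi$ has particles only in the modes of $\mathcal A(t)$, then $d(t-\delta)\psi=e^{-\Gamma\delta/2}d(t)\psi$. Thus $U(t,s)^\dagger\psi$ has $\langle\hat n_s\rangle\le ne^{-\Gamma_0(t-s)}$.

Put $\xi=\sqrt n\,e^{-\Gamma_0T/2}$ and $X=U(2T,T)^\dagger m_I(2T)U(2T,T)$. By the second estimate, $X|0\rangle$ lies within $\xi$ of its projection $\phi$ on the Fock space of $\mathcal B(T,2T)$. Let $B$ be the operator $|\phi\rangle\langle0|$ on those modes. It has the parity of $X$ and norm at most one.

Take a unit vector $\psi\in\mathcal D_0|0\rangle$. By the first estimate, $U(T,0)\psi$ lies within $\xi$ of a vector $\chi$, with $\|\chi\|\le1$, in which all modes of $\mathcal A(T)$ are empty. Since $X-B$ acts only on those modes, $\|(X-B)\chi\|\le\xi$. Also, $B$ commutes with $U(T,0)$. Hence

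$$\Big\|\Big(\sum_Jm_J(0)Z_{JI}(2T,0)-B\Big)\psi\Big\|\le3\xi.$$

Average the square over an orthonormal basis of $\mathcal D_0|0\rangle$. Different monomials are orthogonal in this average, so $\sum_{J\ne\emptyset}\|Z_{JI}|0\rangle\|^2\le9\xi^2$. Therefore

$$\langle0|q(T,0)|0\rangle\to0\qquad(T\to\infty). \tag{A2}$$

### 2. Thermal leads

Fix $\zeta>0$, and choose $T$ so that the mean in Eq. (A2) is at most $\zeta$. Approximate the finitely many modes above by orthonormal modes $\phi_1,\dots,\phi_r$ of compact energy support. We can do this so that $q(T,0)$ lies within $\zeta$ of an operator on these modes.

Let $Q=b(\phi_1)\cdots b(\phi_r)$ and $\omega_Q(X)=\omega(Q^\dagger XQ)/\omega(Q^\dagger Q)$. The chosen modes are empty in $\omega_Q$, so $\omega_Q(q(T,0))\le3\zeta$.

The operator $Q$ is entire for $\alpha_u$. The KMS condition therefore gives $\omega_Q(X)=\omega(XW)$, where $W$ is an even polynomial in the fields and $\omega(W)=1$. Let $\bar W$ be the average of $\theta_{kT}W$ over $k=0,\dots,m-1$. Wick's theorem and the Riemann–Lebesgue lemma give $\omega(W^\dagger\theta_tW)\to1$ as $|t|\to\infty$. Hence $\|(\bar W-1)\Omega\|\to0$ as $m\to\infty$.

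For $t\ge mT$, Eq. (A1) gives $q(t,0)\le N^4q(kT+T,kT)$ for each of these $k$. Evaluate this inequality in the corresponding translate of $\omega_Q$ and average over $k$:

$$\omega(q(t,0))\le3N^4\zeta+N^2\|(\bar W-1)\Omega\|.$$

Since $\zeta$ was arbitrary, $\omega(q(t,0))\to0$.

### 3. Exponential rate

Set $\zeta=1/(12N^2)$, and choose $T$ with $\omega(q(T,0))\le\zeta$. Take $m$ windows of length $T$, each followed by a gap of length $T'$. By the discretization, $q$ on window $k$ is bounded above by an even operator $p_k$ with $\omega(p_k)\le3\zeta$. It involves only the translates of $r$ fixed modes supported in the first window.

The density matrix of all $mr$ modes is

$$\det(1-\mathsf C)\bigoplus_l\big[\mathsf C(1-\mathsf C)^{-1}\big]^{\wedge l},$$

where $\mathsf C$ is their one-particle correlation matrix. Its block-diagonal part $\mathsf C_0$ has identical blocks with spectrum in $(0,1)$. The Fourier transforms of the Fermi functions decay exponentially, so $\|\mathsf C-\mathsf C_0\|\to0$ as $T'\to\infty$, uniformly in $m$. We can thus fix $T'$ so that

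$$1-\mathsf C\le2^{1/2r}(1-\mathsf C_0),\qquad \mathsf C(1-\mathsf C)^{-1}\le2^{1/2r}\,\mathsf C_0(1-\mathsf C_0)^{-1}.$$

Exterior powers preserve the order of positive matrices. The density matrix is therefore at most $2^m$ times the product of its window marginals. Bounding $q$ by $N^2$ on each gap, Eq. (A1) gives

$$\omega\big(q(m(T+T'),0)\big)\le(2N^2\cdot3\zeta)^m=2^{-m}.$$

Intermediate times cost one more factor $N^2$. This proves Eq. (4).

## Appendix B: Regularity under the modular group

Define $[X]=\sup_{u\ne0}|u|^{-2/3}\|\alpha_uX-X\|$. This seminorm satisfies $[XX']\le[X]\|X'\|+\|X\|[X']$. Values $|u|\ge1$ contribute at most $2\|X\|$, so we take $|u|\le1$.

Split Eq. (1) into channels, $d=\sum_jd^{(j)}$. Then $\alpha_ud(t)=\sum_je^{i\beta_j\mu_ju}d^{(j)}(t+\beta_ju)$. On any interval $I$ of length at most one, the difference $e_u(t)=\alpha_ud(t)-d(t)$ obeys

$$\|e_u(t)\|\le C|u|^{1/2},\qquad \Big\|\int_Ie_u(t)\,dt\Big\|\le C|u|. \tag{B1}$$

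The second bound holds because a shift changes the integral only at its endpoints, and the phases differ from one by $O(u)$.

Let $A_t\in\mathcal D_0$ have norm and Lipschitz constant at most $a$ on $I$. Let $W_1(t),W_2(t)$ be unitaries with Lipschitz constants at most $E$. By telescoping each monomial, $W_1[(\alpha_u-1)\theta_tA_t]W_2$ becomes $a$ times a finite sum of terms $X(t)e_u(t)X'(t)$ or $X(t)e_u^\dagger(t)X'(t)$. Here $X$ and $X'$ are bounded and Hölder continuous with exponent $1/2$, with constants at most $C$.

Divide $I$ into $O(|u|^{-1/3})$ cells of length at most $|u|^{1/3}$, and freeze $X,X'$ on each cell. By Eq. (B1), the frozen integral is $O(|u|)$. The error from freezing is $O(|u|^{1/3}|u|^{1/6}|u|^{1/2})=O(|u|)$. Summing over the cells gives

$$\Big\|\int_IW_1\,[(\alpha_u-1)\theta_tA_t]\,W_2\,dt\Big\|\le Ca|u|^{2/3}. \tag{B2}$$

Apply this on unit intervals to Duhamel's formula,

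$$\alpha_uU(t,s)-U(t,s)=-i\int_s^tU(t,r)\,[(\alpha_u-1)\theta_rH_r]\,\alpha_uU(r,s)\,dr.$$

The result is $[U(t,s)]\le C(1+t-s)$, and likewise for $U'$. Next,

$$G-1=-i\int_{-T}^0U(r,-T)^\dagger\,(\theta_r\Delta_r)\,U'(r,-T)\,dr,$$

where $\Delta_r$ has norm and Lipschitz constant at most $2\varepsilon T$. Letting $\alpha_u-1$ act on either propagator contributes at most $C\varepsilon T^3$ to $[G]$. By Eq. (B2), letting it act on $\theta_r\Delta_r$ contributes at most $C\varepsilon T^2$. Finally,

$$[Y]\le[G]+2\,[U(-T,-2T)]\,\|G-1\|\le C\varepsilon T^3,$$

which is Eq. (16).

## References

1. H. Spohn, J. Math. Phys. **19**, 1227 (1978).
2. T. Hatano and S. Sasa, Phys. Rev. Lett. **86**, 3463 (2001).
3. J. M. Horowitz and T. Sagawa, J. Stat. Phys. **156**, 55 (2014).
4. D. Mandal and C. Jarzynski, J. Stat. Mech. (2016) 063204.
5. A. M. Lacerda, L. P. Bettmann, and J. Goold, arXiv:2501.08858.
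6. M. Esposito, K. Lindenberg, and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).
7. P. Strasberg and M. Esposito, Phys. Rev. E **99**, 012120 (2019).
8. K. Funo, T. Van Vu, and K. Saito, arXiv:2604.25245.
9. R. Honma and T. Van Vu, arXiv:2612.23909.
10. A. Bruch, C. Lewenkopf, and F. von Oppen, Phys. Rev. Lett. **120**, 107701 (2018).
11. A. Semenov and A. Nitzan, arXiv:1912.03773.
12. W. K. Abou Salem, arXiv:math-ph/0601046.
13. H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, arXiv:1305.4410.
14. W. Dou, J. Bätge, A. Levy, and M. Thoss, arXiv:2003.06681.
15. W. Dou, M. A. Ochoa, A. Nitzan, and J. E. Subotnik, Phys. Rev. B **98**, 134306 (2018).
16. A. C. Wall, Phys. Rev. D **85**, 104049 (2012).
17. P. E. Frenkel, Quantum **7**, 1102 (2023); C. Hirche and M. Tomamichel, arXiv:2306.12343, Corollary 2.3.
18. C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
19. R. Correa da Silva, M. B. Fröb, G. Lechner, and L. Sangaletti, arXiv:2607.05195.
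20. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Secs. 5.3 and 5.4; M. Ohya and D. Petz, *Quantum Entropy and Its Use* (Springer, 1993), Chap. 12.
21. P.-C. Liu, C. Hirche, and H.-C. Cheng, arXiv:2507.07065.
22. B. Kümmerer and H. Maassen, Infin. Dimens. Anal. Quantum Probab. Relat. Top. **3**, 161 (2000); D. Kretschmann and R. F. Werner, Phys. Rev. A **72**, 062323 (2005).
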